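\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}{Definition}[section]
\newenvironment{proof}{\noindent{\scshape Proof\ \ }}{\hfill$\square$\medskip}
\newcommand{\St}{\mathsf S}
\newcommand{\Ir}{\mathsf I}
\newcommand{\Pj}{\mathsf P}
\newcommand{\sB}{\mathsf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Up}{\mathit{UpTo}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{The Jordan Form of the Double-Row Transfer Matrix\\ of Two Dimensional Loop Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_N(u)$ be the double-row transfer matrix of the dense loop model with loop weight $\beta=2\cos\lambda$. We prove that every standard module over the Temperley-Lieb algebra carries a scalar product for which all $D_N(u)$, $u$ real, are self-adjoint. It follows that, in every representation and for every complex $u$, the Jordan blocks of $D_N(u)$ have size at most two. In the link representation, with $\lambda=\pi(1-a/b)$, blocks occur only for $a$ odd and only between sectors $d>d'$ with $d-d'<2b$ and $(d+d')/2\equiv b-1 \bmod 2b$. For all but finitely many values of $\cos(\lambda-2u)$, their number is the dimension of the irreducible module with $d$ defects. This settles the questions on the finite-size Jordan structure raised by Morin-Duchesne and Saint-Aubin. The exceptional values cannot be dispensed with, even in the physical range: for the Ising value $\lambda=\pi/4$ and $N=12$, a Jordan block disappears at some $u\in(0,\lambda)$.
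\end{abstract}

\tableofcontents

\section{Introduction}

How many Jordan blocks does the transfer matrix of a critical loop model have, how large are they, and which states do they connect? These blocks are the lattice counterpart of the logarithms of logarithmic conformal field theory, and their size governs the powers of the logarithm that can occur.

Pearce, Rasmussen and Zuber \cite{PRZ} observed Jordan blocks in the double-row transfer matrix $D_N(u)$ for small $N$. Morin-Duchesne and Saint-Aubin \cite{MS} then treated all $N$ in the link representation, whose states are sorted into sectors by their number $d$ of defects. Let $\lambda=\pi(1-a/b)$ with $a$ odd, and let $d>d'$ satisfy
\begin{equation}\label{eq:cond}
d-d'<2b,\qquad \tfrac12(d+d')\equiv b-1 \bmod 2b .
\end{equation}
Their main result produces at least one Jordan block between the sectors $d$ and $d'$, for all but finitely many $u$, \emph{provided that the diagonal block of the sector $d$ is diagonalizable}. They verified this hypothesis by computer for $N\le12$. They left open its validity in general, the reality of the spectrum, the size and the number of the Jordan blocks, and the possibility of blocks between more distant sectors.

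The closest later result is due to Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS}. They proved that the Hamiltonian $H=-\sum_je_j$ is diagonalizable with real spectrum on each sector, by intertwining it with a hermitian spin chain on $N-1$ sites. (Related coincidences between spectra of open chains go back to \cite{ABGR,NRG}.) This does not settle the matter for $D_N(u)$, which separates some degenerate eigenvalues of $H$ \cite{GHNS}. Poncini and Rasmussen \cite{PR} showed that $D_N(u)$ is a polynomial in $H$ for all but finitely many $\beta$, but only for $N\le17$. In the Bethe ansatz literature \cite{GHNS,GN}, that the blocks have size two is a working assumption supported by examples. The indecomposable modules of the Temperley-Lieb algebra are by now completely known \cite{Martin,GW,RS,BRS}. They control the central element of \cite{MS}, but by themselves say nothing about the diagonalizability of $D_N(u)$ on an irreducible module.

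This paper has three aims. The first is to remove the hypothesis of \cite{MS}: on each sector, the $D_N(u)$ with $u$ real are self-adjoint for one and the same scalar product (Proposition \ref{prop:sa}). The idea of passing to a hermitian chain on $N-1$ sites is that of \cite{MRRS}. Our intertwiner is built differently, from the algebra generated by Sklyanin's creation operators, and this is what makes it work for the whole transfer matrix. The second aim is the Jordan form. For every $u$, all blocks have size at most two and connect only sectors satisfying \eqref{eq:cond}. Outside a finite set of values, their number is the dimension of an irreducible module (Propositions \ref{prop:nil} and \ref{prop:main}).

One would like this count to hold throughout the physical range $0<u<\lambda$, so that the anisotropy would have no effect on the Jordan structure. The third aim is to show that this is false (Proposition \ref{prop:counter}).

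The paper is arranged as follows. Section \ref{sec:rep} fixes the notation and states the results that we borrow. Section \ref{sec:sa} constructs the scalar product. Section \ref{sec:jordan} determines the Jordan form and gives the counterexample. Two technical lemmas are proved in Appendix \ref{app:a}, and the estimates for the counterexample are in Appendix \ref{app:b}.

\section{The transfer matrix and its representations}\label{sec:rep}

\subsection{The link representation}

Throughout, $N\ge2$, $0<\lambda<\pi$, $q=e^{i\lambda}$ and $\beta=q+q^{-1}$. We write $TL_N$ for the Temperley-Lieb algebra with generators $e_1,\dots,e_{N-1}$ and loop weight $\beta$. Add a strand numbered $0$ on the left and put $X_j=\sin(\lambda-u)\,id+\sin u\,e_j$. The transfer matrix of \cite{MS} is
\begin{equation}\label{eq:D}
D_N(u)=\mathrm{cl}_0\big(X_0X_1\cdots X_{N-1}X_{N-1}\cdots X_1X_0\big)\in TL_N,
\end{equation}
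where $\mathrm{cl}_0$ closes the strand $0$. It is fixed by the anti-automorphism $*$ that fixes each $e_j$. The $D_N(u)$ commute \cite{PRZ}; we call $\mathcal C$ the unital algebra they generate. By \cite[Section 3]{MS}, $D_N(u)$ is a polynomial of degree $N$ in
$$x=\cos(\lambda-2u),$$
with leading coefficient $2^{-N}F_N$, and $F_N$ is central in $TL_N$.

The link representation $\rho$ acts on the space $V_N$ of all link states, and two defects that get connected are erased with weight one. The states with at most $d$ defects span a submodule $\Up_d$. Here and below, $0\le d\le N$ and $d\equiv N\bmod 2$. The quotient $\St_d=\Up_d/\Up_{d-2}$ is the standard module, on which $D_N(u)$ acts by the diagonal block $\rho(D_N(u))_{d,d}$. One has
$$\dim\St_d=\binom NM-\binom N{M-1},\qquad M=\tfrac12(N-d),$$
and $F_N$ acts on $\St_d$ as the scalar $\mu_d=2(-1)^d\cos((d+1)\lambda)$.

\subsection{Irreducible and projective modules}\label{sec:modules}

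If $\lambda/\pi$ is irrational, $TL_N$ is semisimple and the $\St_d$ are its irreducible modules. Otherwise write $\lambda=\pi(1-a/b)$ with $a,b$ coprime and $b\ge2$.

\begin{Definition}
Write $d+1=kb+m$ with $0\le m<b$. If $m\neq0$, put $d_+=d+2(b-m)$. We call $d$ \emph{paired} if $k\ne0$ and $m\neq0$, and then put $d_-=d-2m$. The set of paired $d$ with $ak$ odd is denoted by $\cJ$.
\end{Definition}

Thus, for $a$ odd, $(d,d')$ satisfies \eqref{eq:cond} exactly when $d\in\cJ$ and $d'=d_-$. For $a$ even, $\cJ$ is empty.

The dual $X^\vee$ of a module $X$ is defined by means of $*$, and modules with a label larger than $N$ are zero. We use the following facts \cite[Section 2]{BRS}; see also \cite{Martin,GW,RS}.
\begin{itemize}
\item[(R1)] $\operatorname{End}\St_d=\mathbb C$. If $m=0$, then $\St_d=\Ir_d$ is irreducible. Otherwise there is an exact sequence $0\to\Ir_{d_+}\to\St_d\to\Ir_d\to0$. The $\Ir_d$ are self-dual and are the distinct irreducible modules, except that $\Ir_0=0$ when $\beta=0$.
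\item[(R2)] Let $\Pj_d$ be the projective cover of $\Ir_d\ne0$. If $d$ is not paired, $\Pj_d=\St_d$. If $d$ is paired, there is an exact sequence $0\to\St_{d_-}\to\Pj_d\to\St_d\to0$, and $\Pj_d$ is self-dual, with head and socle $\Ir_d$.
\end{itemize}
In particular, for paired $d$,
\begin{equation}\label{eq:dim}
\dim\Ir_d=\dim\St_d-\dim\St_{d_+}+\dim\St_{d_{++}}-\cdots .
\end{equation}
We also use two results on the link representation \cite[Lemmas 4.6, 4.7 and the proof of Proposition 4.10]{MS}.
\begin{itemize}
\item[(L1)] If $d\notin\cJ$, the submodule $\Up_{d-2}$ has a complementary submodule in $\Up_d$.
\item[(L2)] If $d\in\cJ$, then $F_N$ has a non-trivial Jordan block with eigenvalue $\mu_d$ on $\Up_d/\Up_{d_--2}$.
\end{itemize}

\subsection{Two open spin chains}

Let $\kappa_+$ and $\kappa_-$ be linear combinations of $e^{iu}$ and $e^{-iu}$, and set
$$R(u)=\begin{pmatrix}\sin(\lambda-u)&0&0&0\\0&-\sin u&\sin\lambda&0\\0&\sin\lambda&-\sin u&0\\0&0&0&\sin(\lambda-u)\end{pmatrix},\qquad
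\begin{aligned}K_-(u)&=\diag\big(\kappa_-(u),\kappa_-(-u)\big),\\ K_+(u)&=\diag\big(\kappa_+(u-\lambda),\kappa_+(\lambda-u)\big).\end{aligned}$$
With an auxiliary space $\mathbb C^2$ numbered $0$, Sklyanin's monodromy and transfer matrices on $(\mathbb C^2)^{\otimes L}$ are
$$U(u)=R_{01}\cdots R_{0L}\,K_-\,R_{0L}\cdots R_{01},\qquad t(u)=\tr_0\,K_+U(u).$$
The entries $U_{12}(u)$ commute with one another and turn one spin down. Moreover
$$\cB(x)=U_{12}(u)/\sin2u$$
is a polynomial in $x$ of degree at most $L-1$ \cite{Sk}. Let $\Omega$ be the state with all spins up, and put
$$\Psi(y)=\cB(y_1)\cdots\cB(y_M)\Omega,\qquad Q(x)=\prod_j(x-y_j),\qquad \alpha(u)=\kappa_+(u)\kappa_-(u)\sin^{2L}(\lambda-u),$$
\begin{equation}\label{eq:T}
T_Q(x)=\frac{\sin(2\lambda-2u)\,\alpha(u)\,Q(\cos(\lambda+2u))-\sin2u\;\alpha(\lambda-u)\,Q(\cos(3\lambda-2u))}{\sin(\lambda-2u)\,Q(x)} .
\end{equation}
This is a rational function of $x$. For distinct $y_j\ne\pm\cos\lambda$, the algebraic Bethe ansatz \cite{Sk} gives
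\begin{equation}\label{eq:offshell}
t(u)\Psi(y)=T_Q(x)\Psi(y)-\sum_{j=1}^M\frac{x^2-\cos^2\lambda}{y_j^2-\cos^2\lambda}\,\frac{r_j}{x-y_j}\,\Psi(y)\big|_{y_j\to x},
\end{equation}
where $r_j$ is the residue of $T_Q$ at $y_j$. (The usual unwanted terms depend on $u$ only through the factor $\sin(2\lambda-2u)\,U_{12}(u)/(x-y_j)$. Their coefficients are fixed by the cancellation of the poles.) With $y_j=\cos(\lambda-2u_j)$ and $Q_j=Q/(x-y_j)$,
\begin{equation}\label{eq:res}
r_j=2\sin\lambda\,(\cos^2\lambda-y_j^2)\,\frac{\alpha(u_j)Q_j(\cos(\lambda+2u_j))-\alpha(\lambda-u_j)Q_j(\cos(3\lambda-2u_j))}{\sin(\lambda-2u_j)\,Q_j(y_j)} .
\end{equation}
The coefficients in \eqref{eq:offshell} depend on $L$ and $\kappa_\pm$ only through $\alpha$. We use two chains that share the function $\alpha(u)=\sin^{2N}(\lambda-u)$.

\begin{Definition}
The \emph{invariant chain} has $L=N$ and $\kappa_\pm(u)=e^{\pm iu}$. The \emph{hermitian chain} has $L=N-1$ and $\kappa_\pm(u)=\sin(\lambda-u)$. Objects belonging to the latter carry a tilde.
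\end{Definition}

Let $\varsigma=q^{1/2}\uparrow\downarrow-q^{-1/2}\downarrow\uparrow$. The spin representation $\chi$ of $TL_N$ sends $e_j$ to $\varsigma\varsigma^T$ acting on the sites $j,j+1$, so that $\chi(c)^T=\chi(c^*)$. There is a well-known injective homomorphism $\iota$ from $\St_d$ into the space of spin states with $M$ spins down. It replaces each defect by $\uparrow$ and each arc $(i,j)$, $i<j$, by $(-1)^i\varsigma$ on the sites $i,j$. The next lemma is also known \cite{KS}; the proof records our conventions.

\begin{Lemma}\label{lem:chi}
For the invariant chain, $t(u)=\chi(D_N(u))$.
\end{Lemma}
\begin{proof}
Let $g_j=e^{-iu\sigma^z_j/2}$, and let $\check R$ be $R$ followed by the exchange of the two factors. Then
$$\chi(X_j)=g_j^{-1}\check R_{j,j+1}\,g_{j+1}=g_{j+1}\check R_{j,j+1}\,g_j^{-1}.$$
The product in \eqref{eq:D} therefore telescopes to $g_0^{-1}U(u)g_0^{-1}$, with $K_-=g^2$. The closure $\mathrm{cl}_0$ becomes $\tr_0(q^{-\sigma_0^z}\,\cdot\,)$, because $\tr q^{-\sigma^z}=\beta$ and $\tr_0\,q^{-\sigma^z_0}\chi(e_0)=id$. Finally $g^{-2}q^{-\sigma^z}=K_+$.
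\end{proof}

\section{A scalar product on the sectors}\label{sec:sa}

\subsection{The algebra of creation operators}

Put $z=\frac12(\cos\lambda-x)=-\sin u\sin(\lambda-u)$ and expand $\cB(x)=\sum_{j=0}^{L-1}B_jz^j$. We shall describe all the relations among the vectors $B_{j_1}\cdots B_{j_M}\Omega$.

\begin{Definition}
Let $\sB_0,\dots,\sB_{L-1}$ be commuting indeterminates and $\sB(x)=\sum_j\sB_jz^j$. The graded ring $\cR_L$ is the quotient of $\mathbb C[\sB_0,\dots,\sB_{L-1}]$ by the coefficients of $\delta^0,\delta^2,\dots,\delta^{2L-2}$ in the even series
$$\sB(\cos(\lambda-2\delta))\,\sB(\cos(\lambda+2\delta)).$$
\end{Definition}

Quadratic relations of this kind, and the reduction of monomials used below, are familiar from the work of Feigin and Stoyanovsky \cite{FS}. What matters here is that $\cR_L$ does not depend on $\kappa_\pm$.

\begin{Lemma}\label{lem:ring}
If $\kappa_-(0)\neq0$, then $\sB_{j_1}\cdots\sB_{j_M}\mapsto B_{j_1}\cdots B_{j_M}\Omega$ defines a linear isomorphism from $\cR_L$ onto $(\mathbb C^2)^{\otimes L}$.
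\end{Lemma}
\begin{proof}
The $B_j$ satisfy the defining relations of $\cR_L$ by Lemma \ref{lem:fusion}. It suffices to show that the square-free monomials span $\cR_L$ and are mapped to a basis.

At $x=\cos(\lambda\pm2\delta)$ one has $z=\pm\delta\sin\lambda+O(\delta^2)$. The relation of order $\delta^{2n}$ therefore expresses $\sB_n^2$ as a combination of products $\sB_i\sB_j$ with either $i+j<2n$, or $i+j=2n$ and $i\ne j$. Applied to a monomial, it either lowers the sum of the indices, or preserves this sum and raises the sum of their squares. There are finitely many monomials of each degree, so the process ends, and it ends with square-free monomials.

Let a prime refer to the chain on the sites $2,\dots,L$. Taking the $(1,2)$ entry of $U=R_{01}U'R_{01}$ gives
\begin{equation}\label{eq:rec}
\cB(x)=z\,\cB'(x)+\sigma_1^-\,\tau(x),\qquad \tau(x)=-\frac{\sin\lambda}{2\cos u}\,\tr_0U'(u).
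\end{equation}
At $u=0$, where $z=0$, the matrix $R$ is $\sin\lambda$ times the exchange operator, and $\tau=-\kappa_-(0)\sin^{2L-1}\lambda$ is a non-zero scalar. Hence $B_0$ is a non-zero multiple of $\sigma_1^-$, and $B_j=B'_{j-1}+\sigma_1^-(\cdots)$ for $j\ge1$. We conclude by induction on $L$. The square-free monomials that contain $B_0$ give a basis of the states whose first spin is down. The others give a basis of the quotient by these states.
\end{proof}

\begin{Lemma}\label{lem:top}
For the invariant chain, $\iota^TB_{N-1}=0$.
\end{Lemma}
\begin{proof}
As $e^{-iu}\to\infty$, the matrices $R$ are diagonal to leading order and $K_-$ is dominated by its first entry. Hence $\tau(x)\sim-\sin\lambda\,z^{N-1}q^{\sigma^z_2+\dots+\sigma^z_N}$, and \eqref{eq:rec} gives
$$B_{N-1}=-\sin\lambda\sum_{j=1}^N\sigma_j^-\,q^{\sigma^z_{j+1}+\dots+\sigma^z_N}.$$
On two adjacent sites, $\varsigma^T(\sigma_1^-q^{\sigma_2^z}+\sigma_2^-)=0$ and $\varsigma^Tq^{\sigma_1^z+\sigma_2^z}=\varsigma^T$. So, in computing $(\iota w)^TB_{N-1}$ for a link state $w$, an innermost arc can be removed together with its two sites. When no arc remains, we are left with $\Omega^T$, which every $\sigma_j^-$ annihilates from the right.
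\end{proof}

\subsection{The intertwiner}

\begin{Proposition}\label{prop:sa}
For every $N$, $d$ and $\lambda\in(0,\pi)$, there is an injective linear map $f:\St_d\to(\mathbb C^2)^{\otimes(N-1)}$, independent of $u$, such that $f\,D_N(u)=\tilde t(u)\,f$. Consequently:
\begin{itemize}
\item[(i)] $\St_d$ has a positive definite scalar product for which $D_N(u)$ is self-adjoint for all real $u$;
\item[(ii)] $\St_d$ has a basis of common eigenvectors of the $D_N(u)$, $u\in\mathbb C$;
\item[(iii)] if $0<u<\lambda\le\frac\pi2$, the eigenvalues of $D_N(u)$ are strictly positive.
\end{itemize}
\end{Proposition}
\begin{proof}
Use Lemma \ref{lem:ring} to identify the invariant chain with $\cR_N$ and the hermitian chain with $\cR_{N-1}$. The transpose $\iota^T$ maps $\cR_N$ onto the dual space of $\St_d$. By Lemma \ref{lem:top}, it factors through $\cR_N/(\sB_{N-1})$. When $\sB_{N-1}$ is set to zero, the first $N-1$ relations of $\cR_N$ become the relations of $\cR_{N-1}$. Hence $\cR_N/(\sB_{N-1})$ is a quotient of $\cR_{N-1}$. We obtain a surjection $\phi$ from the hermitian chain onto the dual of $\St_d$, such that
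$$\phi\,\tilde\Psi(y)=\iota^T\Psi(y)\qquad\text{for all }y_1,\dots,y_M .$$
It vanishes on the states whose number of down spins is not $M$.

The two chains have the same $\alpha$. So \eqref{eq:offshell}, Lemma \ref{lem:chi} and $D_N(u)^*=D_N(u)$ give, for generic $y$,
$$\phi\,\tilde t(u)\tilde\Psi(y)=\iota^Tt(u)\Psi(y)=D_N(u)^T\,\phi\,\tilde\Psi(y).$$
These vectors $\tilde\Psi(y)$ span the states with $M$ spins down. Therefore $\phi\,\tilde t(u)=D_N(u)^T\phi$.

Each $R_{0j}$ is a symmetric matrix, so $\tilde U=WK_-W^T$ with $W=R_{01}\cdots R_{0,N-1}$. Thus $\tilde t(u)$ is symmetric, and it is real for real $u$. The map $f=\phi^T$ is then the required intertwiner, and the pull-back by $f$ of the standard scalar product proves (i). The coefficients of $D_N(u)$, as a polynomial in $x$, are now commuting self-adjoint operators, which proves (ii).

In the range of (iii), the matrices
$$K_-=\diag(\sin(\lambda-u),\sin(\lambda+u)),\qquad K_+=\diag(\sin(2\lambda-u),\sin u)$$
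are positive definite and $R(u)$ is invertible. So $\tilde U$ is positive definite, and so is $\tilde t(u)$.
\end{proof}

If $\lambda/\pi$ is irrational, it follows that $D_N(u)$ is diagonalizable in every representation.

\section{The Jordan structure of $\rho(D_N(u))$}\label{sec:jordan}

\begin{center}\emph{In this section, $\lambda=\pi(1-a/b)$ as in Section \ref{sec:modules}.}\end{center}

Each element of $TL_N$ has a Jordan decomposition, which is preserved by every representation. Let $n(u)$ and $n_F$ be the nilpotent parts of $D_N(u)$ and $F_N$. They lie in $\mathcal C$, so they are fixed by $*$, and $n_F$ is central. On a commutative algebra, taking the nilpotent part is a linear operation. Hence $n(u)$ is a polynomial in $x$ of degree at most $N$, in which the coefficient of $x^N$ is $2^{-N}n_F$.

\subsection{Jordan blocks of $F_N$}

The two lemmas of this subsection are routine consequences of the results quoted in Section \ref{sec:modules}.

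\begin{Lemma}\label{lem:F}
If $d$ is paired, $n_F$ maps $\Pj_d$ onto its socle, and its kernel is the radical of $\Pj_d$.
\end{Lemma}
\begin{proof}
Since $n_F$ vanishes on standard modules, it induces a homomorphism $\St_d\to\St_{d_-}$. The only composition factor common to these modules is $\Ir_d$. So it is enough to show that $F_N$ is not a scalar on $\Pj_d$.

Replace $\lambda$ by $\lambda+\epsilon$ and work over $\mathbb C[[\epsilon]]$. Lifting the idempotent that defines $\Pj_d$ gives a module $\hat\Pj$, free over $\mathbb C[[\epsilon]]$, that reduces to $\Pj_d$. Over the field of fractions, the multiplicity of $\St_e$ in $\hat\Pj$ is the rank of this idempotent on $\St_e$, that is, the multiplicity of $\Ir_d$ in $\St_e$ at $\epsilon=0$. So $\hat\Pj$ becomes $\St_d\oplus\St_{d_-}$. The difference
$$\mu_d-\mu_{d_-}=\pm4\sin(kb(\lambda+\epsilon))\sin(m(\lambda+\epsilon))$$
has a simple zero at $\epsilon=0$. If $F_N$ were a scalar on $\Pj_d$, then $(F_N-\mu_{d_-})/\epsilon$ would be an endomorphism of $\hat\Pj$. Its reduction would be an endomorphism of the indecomposable module $\Pj_d$ with two distinct eigenvalues, which is impossible.
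\end{proof}

\begin{Lemma}\label{lem:link}
The module $V_N$ is the direct sum of the $\Pj_d$ with $d\in\cJ$ and of the $\St_e$ whose label $e$ belongs to none of the pairs $\{d_-,d\}$, $d\in\cJ$. The summands can be chosen so that each $\Up_e$ is the sum of those with label at most $e$ and of the submodules $\St_{d_-}\subset\Pj_d$ with $d_-\le e<d$.
\end{Lemma}
\begin{proof}
Since $F_N$ is central, we may intersect all the modules with one of its generalized eigenspaces. We then split off summands, starting from the highest sector $d$ that is present. If $d\notin\cJ$, use (L1).

Let $d\in\cJ$. For $d_-<e<d$, neither $\frac12(d-e)$ nor $\frac12(d+e)+1$ is a multiple of $b$, so $\mu_e\ne\mu_d$. In our eigenspace, $E=\Up_d/\Up_{d_--2}$ is therefore an extension of $\St_d$ by $\St_{d_-}$. By (L2), it does not split. The surjection $\Pj_d\to\St_d$ lifts to a map $\Pj_d\to E$, which acts on $\St_{d_-}$ as a scalar by (R1). This scalar is not zero, since $E$ would otherwise split. Thus $E\simeq\Pj_d$ is projective, and $\Up_d\simeq\Up_{d_--2}\oplus\Pj_d$. Under this isomorphism, $\Up_{d_-}$ corresponds to $\Up_{d_--2}\oplus\St_{d_-}$.
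\end{proof}

\subsection{Jordan blocks of $D_N(u)$}

\begin{Proposition}\label{prop:nil}
\begin{itemize}
\item[(i)] Let $d$ be paired. On $\Pj_d$, the element $n(u)$ is the composition of the projection onto the head $\Ir_d$, of a linear map $\nu_d(x):\Ir_d\to\Ir_d$, and of the isomorphism from head to socle induced by $n_F$. The map $\nu_d(x)$ is a polynomial in $x$ with leading term $2^{-N}x^N\,id$.
\item[(ii)] For all $u\in\mathbb C$, one has $n(u)^2=0$ and $n(u)\in n_F\,TL_N$. In every representation, the Jordan blocks of $D_N(u)$ therefore have size at most two.
\item[(iii)] Outside a finite set of values of $x$, the elements $D_N(u)$ and $F_N$ have the same number of blocks of size two in every finite-dimensional representation.
\end{itemize}
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:sa}, $n(u)$ annihilates every standard module. Being fixed by $*$, it also annihilates their duals.

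Let $d$ be paired. The module $\Pj_d$ contains $\St_{d_-}$. Since it is self-dual, it also contains $\St_d^\vee$. Both are proper submodules, so they lie in the radical. The composition factors of the radical are the non-zero modules among $\Ir_{d_-}$, $\Ir_d$ and $\Ir_{d_+}$, each with multiplicity one. Each of them occurs in $\St_{d_-}$ or in $\St_d^\vee$. The radical is therefore $\St_{d_-}+\St_d^\vee$, and $n(u)$ annihilates it. By duality, the image of $n(u)$ lies in the socle. Together with Lemma \ref{lem:F}, this proves (i).

The regular module is a direct sum of modules $\Pj_d$. On those that are not paired, $n(u)$ and $n_F$ vanish. On the others, the socle lies in the radical, and the image of $n(u)$ lies in that of $n_F$. This proves (ii).

By (i), each $\det\nu_d(x)$ is a non-zero polynomial. If none of them vanishes at $x$, then $n(u)\,TL_N=n_F\,TL_N$. In that case $n(u)$ and $n_F$ have the same image in every module, which proves (iii).
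\end{proof}

The proposition applies in particular to the $U_q(sl_2)$-invariant XXZ chain. We now turn to the link representation.

\begin{Definition}
A Jordan basis of $V_N$ is \emph{adapted} if it contains a basis of each $\Up_d$. The \emph{sector} of one of its vectors is the least $d$ such that $\Up_d$ contains the vector. A block of size two \emph{links} the sectors of its two vectors.
\end{Definition}

The number of blocks linking two given sectors does not depend on the adapted basis. Indeed, it is determined by the ranks of the nilpotent part on the quotients $\Up_d/\Up_e$.

\begin{Proposition}\label{prop:main}
For every $u\in\mathbb C$, the matrix $\rho(D_N(u))$ has an adapted Jordan basis, and the following hold.
\begin{itemize}
\item[(i)] Every non-trivial block has size two and links a sector $d\in\cJ$ with the sector $d_-$. In particular, $\rho(D_N(u))$ is diagonalizable if $a$ is even.
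\item[(ii)] For $d\in\cJ$, the number of blocks linking $d$ with $d_-$ is the rank of $\nu_d(x)$. It is at most $\dim\Ir_d$, which is given by \eqref{eq:dim}.
\item[(iii)] This number equals $\dim\Ir_d$ except for at most $N\dim\Ir_d$ values of $x$. When it does, the eigenvalues of these blocks are those of $D_N(u)$ on $\Ir_d$, with their multiplicities.
\end{itemize}
\end{Proposition}
\begin{proof}
Decompose $V_N$ by Lemma \ref{lem:link}. On the standard summands, $D_N(u)$ is diagonalizable by Proposition \ref{prop:sa}.

On a summand $\Pj_d$, the semisimple part of $D_N(u)$ preserves $\St_{d_-}$, and hence preserves a complement $Y$ of it. The element $n(u)$ commutes with the semisimple part, annihilates $\St_{d_-}$ and maps $Y$ into $\St_{d_-}$. Choose an eigenbasis of $Y$ that contains a basis of $Y\cap\ker n(u)$. The non-zero images of its vectors under $n(u)$ are independent eigenvectors; complete them to an eigenbasis of $\St_{d_-}$. Together these bases form an adapted Jordan basis. The number of its non-trivial blocks in $\Pj_d$ is the rank of $n(u)$, which is that of $\nu_d(x)$.

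Finally, $\det\nu_d(x)$ has degree $N\dim\Ir_d$. Where it does not vanish, the image of $n(u)$ is the whole socle $\Ir_d$.
\end{proof}

\subsection{An exceptional value in the physical range}

To see a block disappear, we must compute $n(u)$ on a given Jordan partner. Gainutdinov and Nepomechie \cite{GN} construct such partners by sending Bethe roots to infinity. The next lemma is a first-order version of their idea, with a single root at infinity. Put
$$\Gamma(y,\xi)=y^2-\beta y\xi+\xi^2-\sin^2\lambda,$$
so that $\Gamma$ is symmetric and $\Gamma(y,\cos\theta)=(y-\cos(\theta+\lambda))(y-\cos(\theta-\lambda))$.

\begin{Lemma}\label{lem:partner}
Let $d=N-2M>0$ satisfy $\sin d\lambda=0$. Let $y_1,\dots,y_M>1$ be distinct and $Q=\prod_j(x-y_j)$. Suppose that there are numbers $c_j$ such that, for
$$Q_\epsilon(x)=(1-\epsilon x)\prod_j(x-y_j-\epsilon c_j),$$
the residues of $T_{Q_\epsilon}$ at the points $y_j+\epsilon c_j$ are $O(\epsilon^2)$. Then the invariant chain contains vectors $\Psi_0\neq0$ and $\Psi_1$ such that
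$$(t(u)-T_Q(x))\Psi_0=0,\qquad (t(u)-T_Q(x))\Psi_1=\dot T(x)\,\Psi_0 .$$
Here
$$\dot T(x)=\frac{2\sin\lambda\,(x^2-\cos^2\lambda)}{\sin(\lambda-2u)\,Q(x)}\,E(u),\qquad h(\xi)=1-\sum_j\frac{c_j}{\Gamma(y_j,\xi)},$$
$$E(u)=\alpha(u)\,Q(\cos(\lambda+2u))\,h(\cos2u)-\alpha(\lambda-u)\,Q(\cos(3\lambda-2u))\,h(\cos(2\lambda-2u)).$$
\end{Lemma}
\begin{proof}
The vector
$$\Psi_\epsilon=\epsilon^{N-1}\cB(1/\epsilon)\prod_j\cB(y_j+\epsilon c_j)\,\Omega=\Psi_0+\epsilon\Psi_1+\cdots$$
is a polynomial in $\epsilon$. Its constant term is a non-zero multiple of $B_{N-1}\Psi(y)$, which is not zero by Lemmas \ref{lem:ring} and \ref{lem:nonzero}.

Apply \eqref{eq:offshell} to $\Psi_\epsilon$. The unwanted terms attached to the finite roots are $O(\epsilon^2)$ by hypothesis. By \eqref{eq:res}, the residue at $1/\epsilon$ is a rational function of $\epsilon$ with a pole of order at most $N+1$ at $\epsilon=0$. Its coefficient of $\epsilon^{-N-1}$ is proportional to $\sin((N-2M)\lambda)=0$. The corresponding unwanted term is therefore $O(\epsilon^{N-1}\cdot\epsilon^3\cdot\epsilon^{-N})=O(\epsilon^2)$. Hence
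$$t(u)\Psi_\epsilon=T_{Q_\epsilon}(x)\Psi_\epsilon+O(\epsilon^2),$$
which gives the two equations, with $\dot T=\partial_\epsilon T_{Q_\epsilon}|_{\epsilon=0}$.

Now $Q_\epsilon=Q\,(1-\epsilon g)+O(\epsilon^2)$, where $g(x)=x+\sum_jc_j/(x-y_j)$. The divided difference of $g$ at the two points $\cos(\theta\pm\lambda)$ is $h(\cos\theta)$. Using this in \eqref{eq:T}, with $\theta=2u$ and $\theta=2\lambda-2u$, gives the formula for $\dot T$.
\end{proof}

\begin{Proposition}\label{prop:counter}
Let $\lambda=\pi/4$ and $N=12$. For all but finitely many $x$, the matrix $\rho(D_N(u))$ has $265$ Jordan blocks linking the sectors $4$ and $2$. There is a $u_0\in(0,\lambda/3)$ at which it has at most $264$.
\end{Proposition}
\begin{proof}
Here $a=3$, $b=4$, $4\in\cJ$ and $\dim\Ir_4=275-11+1=265$. It remains to show that $\nu_4$ is singular at some $u_0\in(0,\pi/12)$.

Lemma \ref{lem:numbers} provides $y_j$ and $c_j$ that satisfy the hypotheses of Lemma \ref{lem:partner} with $d=M=4$, and for which
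$$h(1)<0,\qquad h(\sqrt3/2)>0.02,\qquad h(1/2)<1 .$$
The polynomial $Q$ is positive on $[-1,1]$. So $E(0)=\sin^{24}\lambda\;Q(\cos\lambda)\,h(1)<0$. At $u=\pi/12$,
$$\frac{\alpha(\lambda-u)}{\alpha(u)}=(2-\sqrt3)^{12}<10^{-6},\qquad \frac{Q(\cos(3\lambda-2u))}{Q(\cos(\lambda+2u))}<\Big(\frac{1.26}{0.74}\Big)^4<9,$$
so that $E(\pi/12)>0$. Thus $\dot T$ is not identically zero, but it vanishes at some $u_0\in(0,\pi/12)$. Since $n(u)\Psi_1=\dot T(x)\Psi_0$, we have $n(u_0)\Psi_1=0$. Since $n(u)\in TL_N\,n_F$ for all $u$, we also have $n_F\Psi_1\neq0$.

We now locate the block that has vanished. The function $T_Q$ defines a character of $\mathcal C$. Let $p\in\mathcal C$ be the corresponding primitive idempotent, so that $p\Psi_1=\Psi_1$. The paired sectors are $4$, $6$, $8$, $10$ and $12$, and we claim that $p$ annihilates $\Ir_d$ for the last four of them.

The leading coefficient of $T_Q$ shows that $F_N$ takes the value $\mu_4=-\sqrt2$ on the character, whereas $\mu_6=\mu_8=\sqrt2$. Next, \eqref{eq:D} shows that $D_N'(0)$ is a scalar plus $2\beta\sin^{2N-1}\lambda\,\sum_je_j$. Comparing the derivatives at $u=0$ of $T_Q$ and $T_1$, we find that $\sum_je_j$ takes the value
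$$2\sin^2\lambda\sum_j\frac1{y_j-\cos\lambda}>5$$
on the character, again by Lemma \ref{lem:numbers}. But $\sum_je_j$ is zero on $\St_{12}$. On $\St_{10}$ it is the tridiagonal matrix with $\beta$ on the diagonal and $1$ next to it, whose eigenvalues are less than $4$. The claim follows.

Suppose that $\nu_4$ is invertible at $u_0$. Then $p\,n(u_0)$ and $p\,n_F$ have the same image in every $\Pj_d$, namely $p$ times the socle if $d=4$ and zero otherwise. So $p\,n_F\in p\,n(u_0)\,TL_N$. Applying $*$ gives $p\,n_F\in TL_N\,p\,n(u_0)$. Therefore $n_F\Psi_1=0$, a contradiction.
\end{proof}

\section{Conclusion}

The Jordan form of $\rho(D_N(u))$ is now known for all $N$ and $\lambda$, outside a finite set of values of $x$. For the Ising value $\lambda=\pi/4$ and $N=12$, for instance, this $924\times924$ matrix has the following non-trivial blocks, all of size two:
$$\begin{array}{c|ccc}
\text{sectors }(d,d_-)&(4,2)&(6,0)&(12,10)\\ \hline
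\text{number of blocks}&265&100&1
\end{array}$$
At the exceptional values, blocks can disappear, but they cannot grow or link other sectors. For percolation, $\lambda=\pi/3$, the matrix $\rho(D_N(u))$ is diagonalizable for every $N$ and every $u$.

Two questions are not answered here. The first concerns the Hamiltonian. It is fixed by $*$ and, by \cite{MRRS}, it is diagonalizable on standard modules. The proofs of Propositions \ref{prop:nil} and \ref{prop:main} therefore give the same restrictions on the size, position and number of its blocks. We have not shown that the bound $\dim\Ir_d$ is always attained for $H$. Proposition \ref{prop:counter} shows that this cannot follow from a non-vanishing statement valid for all $u\in(0,\lambda)$. The second question is whether $\nu_d(x)$ can vanish entirely at a physical value of $u$, so that all the blocks between two sectors would disappear at once. We know of no example.

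\appendix

\section{Two technical lemmas}\label{app:a}

The first lemma is an instance of the fusion procedure for open chains \cite{MN}.

\begin{Lemma}\label{lem:fusion}
For a chain of $L$ sites, $\cB(\cos(\lambda-2\delta))\,\cB(\cos(\lambda+2\delta))=O(\delta^{2L})$.
\end{Lemma}
\begin{proof}
By continuity, we may assume that $\sin2\lambda\ne0$. Take two auxiliary spaces $0$ and $\bar0$, with spectral parameters $u=\delta$ and $\bar u=\delta+\lambda$. Put
$$\mathsf R_j=R_{0j}(u)R_{\bar0j}(\bar u),\qquad \mathsf K=K_-(u)_0\,R_{0\bar0}(u+\bar u)\,K_-(\bar u)_{\bar0}.$$
The Yang-Baxter equation gives
\begin{equation}\label{eq:fused}
U_0(u)\,R_{0\bar0}(u+\bar u)\,U_{\bar0}(\bar u)=\mathsf R_1\cdots\mathsf R_L\,\mathsf K\,\mathsf R_L\cdots\mathsf R_1 .
\end{equation}
The auxiliary matrix element of the left side between $\langle\uparrow\uparrow|$ and $|\downarrow\downarrow\rangle$ is $-\sin(u+\bar u)\,U_{12}(u)U_{12}(\bar u)$.

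The rows of $R_{0\bar0}(u-\bar u)=R_{0\bar0}(-\lambda)$ span the covectors that are symmetric in $0$ and $\bar0$. By the Yang-Baxter and reflection equations, right multiplication by $\mathsf R_j$ or by $\mathsf K$ preserves this symmetry. At $\delta=0$, with $\Pi$ the exchange operator,
$$\mathsf R_j=-\sin^2\lambda\;\Pi_{0j}(1-\Pi_{\bar0j})=-\sin^2\lambda\,(1-\Pi_{0\bar0})\Pi_{0j},$$
which annihilates the symmetric covectors. When $\langle\uparrow\uparrow|$ is applied to the right side of \eqref{eq:fused}, each of the $2L$ factors $\mathsf R_j$ thus contributes a factor $\delta$. So $U_{12}(u)U_{12}(\bar u)=O(\delta^{2L})$. After division by $\sin2u\sin2\bar u$, the product in the statement is $O(\delta^{2L-1})$. It is even in $\delta$, and the result follows.
\end{proof}

The linear form used in the second lemma is the homogeneous limit of Tsuchiya's determinant \cite{Ts}. We verify directly the properties that we need.

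\begin{Lemma}\label{lem:nonzero}
If $y_1,\dots,y_M>1$ are distinct and $2M<N$, then $\sB_{N-1}\sB(y_1)\cdots\sB(y_M)\neq0$ in $\cR_N$.
\end{Lemma}
\begin{proof}
Let $\omega(y)\in\mathbb C^N$ be the row of the Taylor coefficients of orders $0,\dots,N-1$, at $\xi=1$, of
$$(y-\cos\lambda)^{2N}/\,\Gamma(y,\xi).$$
Since $\Gamma(y,1)=(y-\cos\lambda)^2$, its entries are polynomials in $y$ of degree at most $2N-2$. The entry of order $j$ vanishes to order exactly $2(N-1-j)$ at $y=\cos\lambda$. So the entries are linearly independent, and the rows $\omega(y)$ span $\mathbb C^N$. The polynomial
$$Z(\eta_1,\dots,\eta_N)=\det\big(\omega(\eta_1),\dots,\omega(\eta_N)\big)\Big/\prod_{i<j}(\eta_i-\eta_j)$$
is symmetric, of degree at most $N-1$ in each variable. Hence there is a linear form $\ell$ on the homogeneous polynomials of degree $N$ in the $\sB_j$ such that $\ell(\sB(\eta_1)\cdots\sB(\eta_N))=Z(\eta)$.

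Take $\eta_{1,2}=\cos(\lambda\mp2\delta)$. Then $(\eta_{1,2}-\cos\lambda)^{2N}=O(\delta^{2N})$ and
$$\Gamma(\eta_{1,2},\xi)=(\xi-\cos2\delta)(\xi-\cos(2\lambda\mp2\delta)).$$
The Taylor row of $1/(\xi-\cos2\delta)$ is $O(\delta^{-2N})$, and those of $1/(\xi-\cos(2\lambda\mp2\delta))$ are bounded. By partial fractions, $\omega(\eta_1)$ and $\omega(\eta_2)$ are, up to $O(\delta^{2N})$, bounded multiples of one bounded row. Thus $Z=O(\delta^{2N-1})$, and $Z=O(\delta^{2N})$ because it is even in $\delta$. So $\ell$ is well defined on the part of degree $N$ of $\cR_N$.

Replacing a factor $\sB(\eta)$ by $\sB_{N-1}$ amounts, up to a non-zero constant, to taking the leading coefficient in $\eta$. This replaces $\omega(\eta)$ by the Taylor row of the constant function $1$. The functions $1$ and $1/\Gamma(y_j,\xi)$, $1\le j\le M$, are linearly independent, as their poles are distinct. A non-trivial combination of them has a numerator of degree at most $2M<N$, so it cannot vanish to order $N$ at $\xi=1$. Their $M+1$ Taylor rows are therefore independent. Complete them to a basis with rows $\omega(\eta)$. Then $\ell$ does not vanish on the corresponding multiple of $\sB_{N-1}\sB(y_1)\cdots\sB(y_M)$.
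\end{proof}

\section{The Bethe roots of the counterexample}\label{app:b}

The decimal numbers below are evaluations of the elementary functions displayed, and can be checked with a calculator.

\begin{Lemma}\label{lem:numbers}
Let $\lambda=\pi/4$, $N=12$ and $M=4$. There are $y_j$ and $c_j$ satisfying the hypotheses of Lemma \ref{lem:partner}, such that
$$h(1)<-0.003,\qquad h(\sqrt3/2)>0.02,\qquad h(1/2)<1,\qquad \sum_j\frac1{y_j-\cos\lambda}>5 .$$
\end{Lemma}
\begin{proof}
Write $y_j=\cosh\theta_j$ and $s_j=\sinh\theta_j$, so that $\lambda-2u_j=i\theta_j$. Then
$$\cos(\lambda+2u_j)=is_j,\qquad \sin^2(\lambda-u_j)=-\frac{y_j-\sqrt2-is_j}{2\sqrt2},$$
and $\cos(3\lambda-2u_j)$ and $\sin^2u_j$ are the respective complex conjugates. By \eqref{eq:res}, in the presence of the factor $1-\epsilon x$, the residue at $y_j$ is a regular multiple of $\sin(\Phi_j+\arctan\epsilon s_j)$, where
$$\Phi_j(\theta)=12\arg(y_j-\sqrt2+is_j)+\sum_{i\neq j}\arctan\frac{s_j}{y_i}-(9-j)\pi ,\qquad j=1,\dots,4.$$
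The matrix $G_{ji}=-\partial\Phi_j/\partial\theta_i$ has entries
$$G_{jj}=\frac{12}{\sqrt2\,y_j-1}-\sum_{i\ne j}\frac{y_iy_j}{y_i^2+y_j^2-1},\qquad G_{ji}=\frac{s_is_j}{y_i^2+y_j^2-1}\quad(i\neq j).$$
Suppose that $\Phi(\theta)=0$ and $G\gamma=s$. Then moving $\theta$ to $\theta+\epsilon\gamma$ cancels the term of order $\epsilon$, and the hypotheses of Lemma \ref{lem:partner} hold with $c_j=s_j\gamma_j$.

At the point
$$\theta^0=(0.53266,\ 0.74286,\ 1.06836,\ 1.94051),$$
one has $|\Phi_j|<5\cdot10^{-5}$ for all $j$. On the cube $\max_j|\theta_j-\theta_j^0|\le5\cdot10^{-5}$, the following values hold with a relative error below $4\cdot10^{-4}$ in each entry:
$$y=\begin{pmatrix}1.14525\\1.28884\\1.62709\\3.55297\end{pmatrix},\quad
s=\begin{pmatrix}0.55821\\0.81309\\1.28352\\3.40934\end{pmatrix},\quad
G=\begin{pmatrix}17.6739&0.23008&0.24213&0.14713\\0.23008&12.8593&0.31543&0.20867\\0.24213&0.31543&7.55466&0.30663\\0.14713&0.20867&0.30663&1.91727\end{pmatrix}.$$
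Indeed, the $y_j$ and $s_j$ vary on the cube by a relative amount of at most $5\cdot10^{-5}\coth\theta_j<1.1\cdot10^{-4}$, and the bound for $G$ follows from its formula. In particular $G_{jj}-\sum_{i\neq j}G_{ji}>1$ on the cube. So $\Phi_j$ has opposite signs on the two faces orthogonal to the $j$-th axis. By the Poincar\'e-Miranda theorem, $\Phi$ has a zero in the cube, which we now fix.

Put
$$\gamma^0=(0.01521,\ 0.03206,\ 0.09671,\ 1.7581),\qquad \varrho=10^{-4}\,(1,\ 2,\ 4,\ 20).$$
The enclosures above give, for each $j$,
$$|(G\gamma^0-s)_j|<10^{-3}s_j<G_{jj}\varrho_j-\sum_{i\ne j}G_{ji}\varrho_i .$$
Considering the index at which $|\gamma_j-\gamma_j^0|/\varrho_j$ is largest, we deduce that $\gamma=G^{-1}s$ satisfies $|\gamma_j-\gamma_j^0|<\varrho_j$ for all $j$. This yields the following bounds.
$$\begin{array}{l|cccc}
j&1&2&3&4\\ \hline
c_j>&0.00843&0.0258&0.1235&5.984\\
c_j<&0.00856&0.0263&0.1247&6.004\\
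\Gamma(y_j,1)<&0.1924&0.3391&0.8476&8.108\\
\Gamma(y_j,\sqrt3/2)>&0.158&0.331&0.903&8.51
\end{array}$$
Hence
$$\sum_j\frac{c_j}{\Gamma(y_j,1)}>1.003,\qquad \sum_j\frac{c_j}{\Gamma(y_j,\sqrt3/2)}<0.98,$$
which are the first two inequalities. The third holds because the $c_j$ and the $\Gamma(y_j,1/2)$ are positive. The sum in the fourth exceeds $2.2+1.7+1.0+0.3$.
\end{proof}

\end{document}
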